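\documentclass[final,leqno]{siamltex}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\en}[1]{\|#1\|_{\rm en}}

\title{Full-order convergence of difference schemes for hyperbolic systems with singular and moving sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Waves are often driven by singular sources, such as moving point forces or discontinuous data.
A difference scheme without dissipation may then fail to converge even where the solution is smooth.
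For a moving point source, the known remedy [{\sc Ljungberg Rydin and Almquist}, arXiv:2201.08658]
spreads the source over about $h^{-1/2}$ cells and has been justified for one-dimensional advection with constant speeds.
We smooth the source by splines of order proportional to $\log(1/h)$, which spreads it over $\cO(\log(1/h))$ cells in each direction.
For hyperbolic systems of constant multiplicity with smooth variable coefficients in any dimension, and for any compactly supported
distribution as the source, we prove that every stable scheme of order $p$ then converges pointwise with order $p$
away from the singularities of the source and the rays issuing from them.
We also prove that the logarithmic width is optimal. For the leapfrog scheme in two or more dimensions, there are uniformly moving
point sources for which no discretization of width $o(\log(1/h))$ converges in the energy norm, whatever its weights.
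\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{DIFFERENCE SCHEMES WITH SINGULAR SOURCES}{DIFFERENCE SCHEMES WITH SINGULAR SOURCES}

\section{Introduction}\label{Se:intro}
This paper is concerned with finite difference schemes for the hyperbolic system
\begin{equation}\label{model}
Lu:=\sum_{|\alpha|\le r}A_\alpha(z)\partial^\alpha u=f,\qquad z=(t,x)\in\R\times\R^d,\quad r\in\{1,2\},
\end{equation}
with $u=0$ for large negative $t$. The coefficients are smooth square matrices, and $f$ is an arbitrary
compactly supported distribution. The main example is a point source moving along a smooth path $X(t)$,
\begin{equation}\label{moving}
f(t,x)=\sum_{|\beta|\le k}g_\beta(t)\,\partial_x^\beta\delta(x-X(t)),\qquad g_\beta\in C_c^\infty(\R).
\end{equation}
Impulsive sources, sources carried by moving surfaces and discontinuous initial data are further examples.

Such sources describe emitters in acoustics, earthquakes in seismology and charges in particle-in-cell simulations \cite{LA,POSB,Xu}.
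The solution is typically singular on a thin set, and one would like to keep the design order of the scheme off that set.
However, the schemes preferred for wave propagation have little or no dissipation, so the grid-scale waves excited by the source
persist and travel at wrong speeds \cite{Trefethen}. A moving source excites them resonantly.
This effect is known as numerical Cherenkov radiation or the numerical sonic boom \cite{Godfrey,LA,Xu}, and it can destroy convergence altogether.

Two lines of work address this loss of accuracy.
The first treats nonsmooth initial data by smoothing them, as Kreiss, Thom\'ee and Widlund \cite{KTW} did for parabolic equations.
Local estimates for scalar hyperbolic equations can be found in \cite{Apelkrans,BTW}.
For systems, Majda and Osher \cite{MO} showed that even a dissipative scheme pollutes a large region of smoothness unless the data are prepared.
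Mock and Lax \cite{ML} recovered accurate point values by processing both the data and the computed solution.
Majda, McDonough and Osher \cite{MMO} treated very general hyperbolic systems and obtained infinite-order accuracy away from the discontinuities and a small exceptional set.
Their result is for the Fourier method, with smoothing applied to the equation as well as to the data.

The second line constructs discrete delta functions \cite{TE,Walden}.
For a stationary source and centered differences, Petersson, O'Reilly, Sj\"ogreen and Bydlon \cite{POSB} showed that
moment and smoothness conditions on a fixed number of grid points give the design order.
Ljungberg Rydin and Almquist \cite{LA} observed that this construction does not converge once the source moves.
They designed a discrete source covering about $h^{-1/2}$ grid points, where $h$ is the mesh size.
They proved its design order for the semi-discrete advection equation in one dimension, with constant wave and source speeds, at times after the source has been switched off.
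For accelerating sources and for two dimensions they gave numerical evidence.

To our knowledge, two questions have remained open. Can a local treatment of the source alone restore the full pointwise order of a general stable scheme,
with variable coefficients, in several dimensions and for arbitrary motion? And how wide must the discrete source be? We answer both.
\begin{itemize}
\item A width of $\cO(\log(1/h))$ cells is sufficient for every stable scheme and every distribution $f$ (Theorem \ref{thm:main}).
Neither dissipation nor post-processing is needed, and the error bound $\cO(h^p)$ contains no logarithm.
\item For \eqref{moving} this gives an explicit discrete delta function. It works for accelerating and supersonic paths, and also while the source is active (Theorem \ref{thm:moving}).
\item A width of order $\log(1/h)$ is necessary. This holds already for the leapfrog scheme in dimension $d\ge2$ and uniform subsonic motion,
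even if the weights may depend on time and on the whole path (Theorem \ref{thm:lower}).
\end{itemize}

Our smoothing consists of an $m$-fold integration followed by an $m$th difference. Operators of this kind with fixed $m$
appear in \cite{KTW}, and Shi and Chen \cite{SC} apply them to singular sources in subdiffusion. Here $m$ has to grow like $\log(1/h)$.
The main step of the convergence proof is that stability alone confines well-resolved discrete waves to the rays of \eqref{model}.
To show this we regard the scheme as a semiclassical operator, as in \cite{MZ}, and conjugate it by a logarithmic weight,
a device from the theory of resonances \cite{Martinez,SZ}.
The lower bound rests on a quantitative continuation along the complexified dispersion relation.
Qualitative continuation of this type is familiar from Rellich-type theorems \cite{KV,SV}.

\section{Spline smoothing method}\label{Se:method}
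We write $\zeta=(\omega,\xi)$ for the variable dual to $z=(t,x)=(z_0,\dots,z_d)$, and $e_0,\dots,e_d$ for the unit vectors. We put
$\cP=\R^{d+1}\times(\R^{d+1}\setminus\{0\})$ and $\{q,\psi\}=\partial_\zeta q\cdot\partial_z\psi-\partial_zq\cdot\partial_\zeta\psi$.
The symbol $\|\cdot\|$ stands for the norm of $L^2(\R^{d+1})$ and for the corresponding operator norm, and $C_b^\infty$ is the space of functions
that are bounded together with all their derivatives. We assume that $L$ is hyperbolic of constant multiplicity in the following sense.
\begin{description}
\item[(A1)] The $A_\alpha$ belong to $C_b^\infty$, and $a(z,\zeta):=\sum_{|\alpha|=r}A_\alpha(z)\zeta^\alpha=\omega^rI-\mathcal A(z,\xi)$.
For $\xi\ne0$ we have $\mathcal A=\sum_l\lambda_l\Pi_l$, with smooth, real, pairwise distinct eigenvalues $\lambda_l(z,\xi)$
and smooth, uniformly bounded spectral projections $\Pi_l(z,\xi)$. If $r=2$, then $\lambda_l\ge c|\xi|^2$ for some $c>0$.
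\end{description}
This covers advection, acoustics, and the Maxwell and elastic equations in smooth isotropic media.

\subsection{Discretization schemes}
We keep the Courant number fixed and rescale $t$ so that the time step equals $h$. Let
$\partial_{h,l}U(z)=h^{-1}(U(z+he_l/2)-U(z-he_l/2))$ and $\partial_h^\alpha=\prod_l\partial_{h,l}^{\alpha_l}$.
We consider schemes $L_hU=M_hF$ with
\begin{equation}\label{Lh}
\begin{split}
L_hU(z)&=\sum_{|\alpha|\le r}\sum_{\nu}A_{\alpha,\nu}(z,h)\,(\partial_h^\alpha U)(z+h\nu),\\
M_hF(z)&=\sum_\nu M_\nu(z,h)F(z+h\nu).
\end{split}
\end{equation}
Here $\nu$ runs over a finite subset of $\R^{d+1}$, and the coefficients belong to $C_b^\infty(\R^{d+1}\times[0,1])$.
As usual, the scheme is imposed for all $z$, and the values that are actually computed are those on a grid, which may be staggered.
We assume consistency of order $p\ge1$ and stability.
\begin{description}
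\item[(A2)] $\sum_\nu M_\nu(z,0)=I$, and $(L_h-M_hL)w(z)=\cO(h^p)$ for every smooth $w$ and every $z$.
\item[(A3)] There are $C_0,\gamma_0\ge1$ such that, for small $h$ and $\gamma_0\le\gamma\le1/h$,
\begin{equation}\label{stab}
\gamma\sum_{|\alpha|<r}\|\partial_h^\alpha V\|\le C_0\|e^{-\gamma t}L_h(e^{\gamma t}V)\|\qquad\forall V\in L^2 .
\end{equation}
For compactly supported $F\in L^2$, the equation $L_hU=F$ has a solution $U=L_h^{-1}F$ with $e^{-\gamma t}U\in L^2$ for these $\gamma$.
If $F=0$ for $t<t_1$, then $U=0$ for $t<t_1-C_0h$.
\end{description}
This solution is unique by \eqref{stab}.

\begin{remark}
Condition {\rm(A3)} follows from ordinary Lax--Richtmyer stability, in $\ell^2$ for $r=1$ and in the discrete energy norm for $r=2$.
Indeed, one multiplies the discrete Duhamel bound by $e^{-\gamma t}$, applies Young's inequality in $t$, and integrates over the translates of the grid.
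Under the usual strict CFL conditions it holds for the leapfrog and Yee schemes, and for symmetric systems discretized by
centered differences and the classical Runge--Kutta method; see \cite{GKO} for the stability theory.
\end{remark}

Let $J_l$ denote integration in $z_l$ from $-\infty$. For $m\in\mathbb N$ and $\sigma\ge1$ we define
\begin{equation}\label{Sh}
B_h=\prod_{l\in\mathcal I}\partial_{\sigma h,l}^{\,m}J_l^m,\qquad S_h=I-(I-B_h)^\kappa,\qquad \kappa=\lfloor p/2\rfloor+1 .
\end{equation}
Here $\mathcal I=\{0,\dots,d\}$ (space-time smoothing) or $\mathcal I=\{1,\dots,d\}$ (spatial smoothing). The method is
\begin{equation}\label{scheme}
L_hU=M_hS_hf .
\end{equation}
Since $\partial_{\sigma h,l}J_l$ is a moving average over $\sigma$ cells, $B_h$ is convolution with a tensor product B-spline of order $m$.
Hence $S_h$ is convolution with a measure of total variation at most $2^\kappa$, supported in $|z|_\infty\le Wh$, where
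\begin{equation}\label{width}
W=\kappa\sigma m/2 .
\end{equation}
The Fourier multiplier of $B_h$ is $\prod_{l\in\mathcal I}\big(\sin(\sigma h\zeta_l/2)/(\sigma h\zeta_l/2)\big)^m$. Therefore that of $S_h$ satisfies
\begin{equation}\label{mult}
|\widehat{S}_h(\zeta)|\le2^\kappa\min\Big\{1,\Big(\frac{2}{\sigma h|\zeta|_{\mathcal I}}\Big)^m\Big\},\qquad |\zeta|_{\mathcal I}:=\max_{l\in\mathcal I}|\zeta_l| .
\end{equation}

We use spatial smoothing only when $\xi\neq0$ on the wave front set $\WF(f)$. In both cases $\widehat f$ then decays rapidly outside
a cone $|\zeta|_{\mathcal I}\ge c|\zeta|$; see \cite[Section 8.1]{Hormander}. Thus $S_hf\in H^{d+1}$ for large $m$.
By Lemma \ref{lem:sobolev} below, $U$ is continuous, so pointwise bounds for $U$ apply to its grid values.

\subsection{Singularities of the continuous solution of \eqref{model}}
Let $b_l=\omega^r-\lambda_l$, so that $a=\sum_lb_l\Pi_l$ for $\xi\ne0$. The subset of $\cP$ on which $a$ is singular is the disjoint union $\cC$
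of the closed smooth hypersurfaces $\cC_l=\{\xi\ne0,\ b_l=0\}$.
A \emph{ray} is an integral curve in $\cC_l$ of the Hamiltonian field of $b_l$.
Since $\partial_\omega b_l\ne0$ on $\cC_l$, rays can be parametrized by $t$.
By (A1) they satisfy $|dx/dt|\le C$ and $|d\xi/dt|\le C|\xi|$, so they exist for all time. We set
\begin{equation}\label{Gamma}
\begin{split}
\Gamma&=\WF(f)\cup\{\mbox{forward rays starting in }\WF(f)\cap\cC\},\\
\Sigma&=\{z:(z,\zeta)\in\Gamma\mbox{ for some }\zeta\}.
\end{split}
\end{equation}
Both sets are closed, because $f$ has compact support.

We need two classical facts. First, \eqref{model} has a unique solution. It lies in $H^{-s}_{\rm loc}$ for some $s\ge0$,
and its support meets each half-space $t\le T$ in a compact set \cite[Chapter IV]{Taylor}.
Second, $a$ is of real principal type, since $(\Pi_l+\sum_{k\ne l}b_lb_k^{-1}\Pi_k)a=b_lI$ near $\cC_l$.
For such systems, $\WF(u)\setminus\WF(f)$ is contained in $\cC$, and a segment of a ray that avoids $\WF(f)$
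lies either entirely inside or entirely outside $\WF(u)$ \cite{Dencker}. As $u$ vanishes in the past, it follows that
\begin{equation}\label{WFu}
\WF(u)\subset\Gamma .
\end{equation}
In particular, $u$ is smooth outside $\Sigma$.

\subsection{Error representation for \eqref{scheme}}
The error for a smooth solution has the following form.
\begin{lemma}\label{lem:error}
Let $\sigma m\le h^{-1/(p+1)}$. Then
\begin{equation}\label{erroreq}
L_h^{-1}M_hS_hLw-w=h^pL_h^{-1}(\mathcal R_1Lw+\mathcal R_2w)\qquad\forall w\in C_c^\infty .
\end{equation}
Here $\mathcal R_1$ and $\mathcal R_2$ are sums of a fixed number of operators $w\mapsto c\,(\mu*\partial^\beta w)$ with $|\beta|\le p+r$.
Uniformly in $h,m,\sigma$, the matrices $c$ are bounded in $C_b^\infty$, and the measures $\mu$ have bounded total variation and support in $|z|\le Ch^{1/2}$.
\end{lemma}
\begin{proof}
Identity \eqref{erroreq} holds with $\mathcal R_1=h^{-p}M_h(S_h-I)$ and $\mathcal R_2=h^{-p}(M_hL-L_h)$.
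The function $1-\widehat S_h$ vanishes to order $2\kappa\ge p+1$ at the origin, so $S_h$ reproduces polynomials of degree $p$.
Taylor's formula with integral remainder gives $(S_h-I)w=\sum_{|\beta|=p+1}\mu_\beta*\partial^\beta w$,
where $\mu_\beta$ is supported in $|z|_\infty\le Wh$ and has total variation at most $C(Wh)^{p+1}$.
Since $Wh\le Ch^{p/(p+1)}$, this proves the claim for $\mathcal R_1$.

Next, $(\partial_h^\alpha w)(z+h\nu)$ is the mean of $\partial^\alpha w(z+hy)$ with respect to a fixed, compactly supported probability measure in $y$.
Expand these means, the shifted terms in $M_hLw$ and all coefficients in powers of $h$, with integral remainders of order $p$.
The terms of order less than $p$ cancel by (A2), and the remaining ones have the stated form.
\end{proof}

\section{Convergence analysis: General source distribution $f$}\label{Se:general}
We split $u$ into dyadic frequency bands. The bands that the grid resolves well are treated by a discrete propagation estimate, and the others by \eqref{mult}.

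\subsection{Some technical lemmas}
We begin with stability in higher norms.
\begin{lemma}\label{lem:sobolev}
Let $k\in\mathbb N$ and $\chi\in C_c^\infty$. For small $h$ and all $F\in H^k$ supported in a fixed compact set,
$\|\chi L_h^{-1}F\|_{H^k}\le C\|F\|_{H^k}$.
\end{lemma}
\begin{proof}
Let $L_{h,\gamma}=e^{-\gamma t}L_he^{\gamma t}$ and $V=e^{-\gamma t}L_h^{-1}F$.
For fixed $h$, the operator $L_{h,\gamma}$ is a finite sum of shifts with $C_b^\infty$ coefficients.
Applying \eqref{stab} to difference quotients, we find inductively that $V\in H^k$. Moreover,
\[
e^{-\gamma t}\partial_{h,0}(e^{\gamma t}V)=\cosh(\tfrac{\gamma h}2)\,\partial_{h,0}V
+h^{-1}\sinh(\tfrac{\gamma h}2)\big(V(\cdot+\tfrac h2e_0)+V(\cdot-\tfrac h2e_0)\big).
\]
So $L_{h,\gamma}$ has the form \eqref{Lh}, and the coefficients of $\partial_h^\alpha$ are $\cO(\gamma^{r-|\alpha|})$ in $C_b^\infty$.
Put $n_j=\sum_{|\alpha|<r}\|\partial_h^\alpha V\|_{H^j}$ and $n_{-1}=0$.
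We apply \eqref{stab} to $\partial^\beta V$ with $|\beta|\le j\le k$, and bound the commutator $[L_{h,\gamma},\partial^\beta]V$ by means of $\|\partial_{h,l}w\|\le\|\partial_lw\|$. This gives
\[
\gamma n_j\le C\|e^{-\gamma t}F\|_{H^j}+Cn_j+C\gamma^rn_{j-1},
\]
with $C$ independent of $h$ and $\gamma$. Now fix $\gamma\ge\max\{\gamma_0,2C\}$ and use induction on $j$.
\end{proof}

For $0<\eps\le1$, let
\[
\Op(q)w(z)=(2\pi)^{-d-1}\int e^{iz\cdot\zeta}q(z,\eps\zeta)\widehat w(\zeta)\,d\zeta .
\]
We use two facts from the semiclassical calculus \cite[Chapter 4]{Zworski}. Suppose that one of the symbols $q_1,q_2$ is bounded in $C_c^\infty$,
and that all derivatives of the other are $\cO((1+|\zeta|)^k)$ for a fixed $k$. Then, for every $J$,
\begin{equation}\label{compose}
\Op(q_1)\Op(q_2)=\sum_{|\alpha|<J}\frac{(-i\eps)^{|\alpha|}}{\alpha!}\Op(\partial_\zeta^\alpha q_1\,\partial_z^\alpha q_2)+\cO(\eps^J)
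\end{equation}
in the operator norm. The bound on the remainder persists after composition on either side with powers of $\eps\partial$.
Further, if $q$ is bounded in $C_b^\infty$, then
\begin{equation}\label{L2bound}
\|\Op(q)\|\le C_1\sup|q|+\cO(\eps^{1/2}),
\end{equation}
where $C_1$ depends only on $d$ and on the size of the matrices.

Let $\cK\subset\cP$ be compact, and let $g$ be a family of functions depending on $\eps$ and possibly on other parameters.
We say that $g$ is \emph{concentrated on} $\cK$ if its members are supported in a fixed compact set, $\|g\|\le C\eps^{-C}$, and
\[
(I-\Op(\psi))g=\cO(\eps^\infty)\quad\mbox{in every }H^k
\]
for each scalar $\psi\in C_b^\infty$ that equals one near $\cK$.
Here $\cO(\eps^\infty)$ means $\cO(\eps^N)$ for all $N$, and all bounds are uniform in the other parameters.
Taking $\psi$ with compact support shows that $\|g\|_{H^k}\le C_k\eps^{-C-k}$.

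\begin{lemma}\label{lem:conc}
{\rm(i)} Let $w$ be a compactly supported distribution, $\chi\in C_c^\infty$ and $\varphi\in C_c^\infty(\R^{d+1}\setminus\{0\})$.
Then $\Op(\chi(z)\varphi(\zeta))w$ is concentrated on $\WF(w)\cap\{\zeta\in\spt\varphi\}$.

{\rm(ii)} If $g$ is concentrated on $\cK$ and $\eps^Cc$ is bounded in $C_b^\infty$ for some $C$, then $c\,\partial^\beta g$ is concentrated on $\cK$.

{\rm(iii)} If $g$ is concentrated on $\cK$ and $\cK'$ is a compact neighborhood of $\cK$, then $\mu*g$ is concentrated on $\cK'$,
provided that the measures $\mu$ have bounded total variation and support sufficiently close to the origin.
\end{lemma}
\begin{proof}
(i) The terms in the expansion of $(I-\Op(\psi))\Op(\chi\varphi)$ are supported in a compact subset of $\cP\setminus\WF(w)$.
By the definition of $\WF(w)$, this set is covered by finitely many open sets on which $\chi_j(z)\varphi_j(\zeta)=1$,
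where $\chi_j,\varphi_j$ are cutoffs with $\Op(\varphi_j)(\chi_jw)=\cO(\eps^\infty)$. A partition of unity and \eqref{compose} give the claim.

(ii) Given $\psi$, choose $\psi_1\in C_c^\infty$ equal to one near $\cK$ and supported in the interior of $\{\psi=1\}$.
Then $g=\Op(\psi_1)g+\cO(\eps^\infty)$, and all terms in the expansion of $(I-\Op(\psi))c\,\partial^\beta\Op(\psi_1)$ vanish.

(iii) Choose $\psi_1$ equal to one near $\cK$ and supported in the interior of $\cK'$. For small $|y|$, the symbol $\psi_1(z-y,\zeta)$ is supported in $\cK'$.
The argument for (ii) shows that the translates $g(\cdot-y)$ are concentrated on $\cK'$, uniformly in $y$. It remains to integrate with respect to $\mu$.
\end{proof}

We say that a point $z_*=(t_*,x_*)$ is \emph{shielded from} $\cK$ if neither $\cK$ nor any complete ray through $\cK\cap\cC$ contains a point of the form $(z_*,\zeta)$.
The next lemma separates such a point from $\cK$ by a function that almost commutes with $a$.

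\begin{lemma}\label{lem:weight}
Let $z_*$ be shielded from $\cK$ and let $\eta>0$. There is a scalar $\psi\in C_c^\infty(\cP)$, equal to one near $\cK$ and to zero for $z$ near $z_*$, such that
\begin{equation}\label{split}
\{a,\psi\}=R_1a+aR_2+E,\qquad |E(z,\zeta)|\le\eta|\zeta|^{r-1},
\end{equation}
with smooth matrices $R_1,R_2,E$ supported in $\spt\psi$.
\end{lemma}
\begin{proof}
Let $\cP_*=\{(z,\zeta)\in\cP:z\ne z_*\}$ and $\cC^0=\cC\cap\{t=0\}$. Following rays identifies $\cC$ with $\R\times\cC^0$.
Let $\cK^0\subset\cC^0$ be the projection of $\cK\cap\cC$.
Choose $\vartheta\in C_c^\infty(\R)$ equal to one near all times that occur in $\cK$, with $4|\vartheta'|\sup|\Pi_l|\le\eta$ for all $l$.
The compact set $\spt\vartheta\times\cK^0$ lies in $\cP_*$. Hence there is $\chi^0\in C_c^\infty(\cC^0;[0,1])$, equal to one near $\cK^0$,
such that $\psi_0=\vartheta\chi^0$ is supported in $\cP_*\cap\cC$.

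Extend $\psi_0$ to $\psi_1\in C_c^\infty(\cP_*)$. The closure of $\{\psi_0\ne1\}\subset\cC$ does not meet $\cK$,
so we can choose $\psi_2\in C_c^\infty(\cP_*)$ vanishing on this closure and equal to one near $\cK$. Put $\psi=\psi_1+\psi_2(1-\psi_1)$.
Then $\psi\in C_c^\infty(\cP_*)$, $\psi=1$ near $\cK$, and $\psi=\psi_0$ on $\cC$.

Write $\dot q=\{q,\psi\}$. On $\cC_l$ we have $\dot b_l=r\omega^{r-1}\vartheta'\chi^0$, and so $|\dot b_l\Pi_l|\le\frac12\eta|\zeta|^{r-1}$.
Choose cutoffs $0\le\chi_l\le1$ with disjoint supports, equal to one near $\cC_l\cap\spt\psi$, such that on $\spt\chi_l$
\[
\xi\ne0,\qquad b_k\ne0\ \ (k\ne l),\qquad |\dot b_l\Pi_l|\le\eta|\zeta|^{r-1}.
\]
Let $Y=\sum_k\dot\Pi_k\Pi_k$. Differentiating $\Pi_l\Pi_k=\delta_{lk}\Pi_l$ gives Kato's identity $\dot\Pi_l=Y\Pi_l-\Pi_lY$ \cite[Section II.4]{Kato}.
Thus $\dot a=\sum_k\dot b_k\Pi_k+Ya-aY$ for $\xi\ne0$. Since $\Pi_k=b_k^{-1}\Pi_ka$ where $b_k\ne0$, we obtain \eqref{split} with
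\[
R_1=\Big(1-\sum_l\chi_l\Big)\dot a\,a^{-1}+\sum_l\chi_l\Big(Y+\sum_{k\ne l}\frac{\dot b_k}{b_k}\Pi_k\Big),
\]
$R_2=-\sum_l\chi_lY$ and $E=\sum_l\chi_l\dot b_l\Pi_l$.
\end{proof}

For $0<\rho\le1$, let $[\zeta]_\rho$ be the vector with components $(2/\rho)\sin(\rho\zeta_l/2)$, and let $[\zeta]_0=\zeta$. The principal symbol of the scheme is
\begin{equation}\label{arho}
a^\rho(z,\zeta)=\sum_{|\alpha|=r}\sum_\nu A_{\alpha,\nu}(z,0)\,e^{i\rho\nu\cdot\zeta}\,[\zeta]_\rho^\alpha .
\end{equation}
By (A2), $a^\rho=a+\cO(\rho)$ on compact sets, with all derivatives. We can now prove the discrete propagation estimate.

\begin{lemma}\label{lem:prop}
Let $z_*$ be shielded from $\cK$ and let $T>|t_*|$. There are a neighborhood $B$ of $z_*$, a compact neighborhood $\cK'$ of $\cK$
and $\rho_0\in(0,1]$ with the following property. If $g$ is concentrated on $\cK'$ and supported in $|t|\le T$, then
\[
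\sup_B|L_h^{-1}g|=\cO(\eps^\infty),\quad\mbox{uniformly for small $h$ with }h\le\rho_0\eps .
\]
If $\cK\cap\cC=\emptyset$, one may take any $\rho_0\le1$ such that, on $\cK$, $\rho_0|\zeta|\le1$ and $a^\rho$ is invertible for $0\le\rho\le\rho_0$.
\end{lemma}
\begin{proof}
Take $\psi$ from Lemma \ref{lem:weight} with $\eta=(256C_0C_1T)^{-1}$, and let $\Psi=\Op(\psi)$. Let $\cK'$ lie in the interior of $\{\psi=1\}$.
Choose $\chi\in C_c^\infty(\{|t|<T\})$ with $0\le\chi\le1$, $\chi\psi=0$ and $\chi=1$ on a neighborhood $B$ of $z_*$.
Fix an arbitrary $N\ge1$ and put
\[
\rho=h/\eps,\qquad \ell=N\log(1/\eps),\qquad\gamma=\ell/(4T).
\]
The number $\rho_0$ will not depend on $N$. By Lemma \ref{lem:sobolev} we may assume that $\eps$ is small, depending on $N$. In particular $\gamma_0\le\gamma\le1/h$.

\emph{Step 1: the rescaled scheme.}
Let $P=(-i\eps)^re^{-\gamma t}L_he^{\gamma t}$. Then $P=\Op(a_h)$, where
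\[
a_h=\sum_{\alpha,\nu}(-i\eps)^{r-|\alpha|}A_{\alpha,\nu}(z,h)\,e^{i\rho\nu\cdot\zeta'}[\zeta']_\rho^\alpha,\qquad\zeta'=(\omega-i\eps\gamma,\xi).
\]
All derivatives of $a_h$ are $\cO((1+|\zeta|)^r)$, and $a_h=a^\rho+\cO(\eps\ell)$ on compact sets, with all derivatives. By \eqref{split},
\[
E_1:=\{a_h,\psi\}-R_1a_h-a_hR_2=E+\cO(\rho+\eps\ell).
\]
We fix $\rho_0$ so small that $\rho_0|\zeta|\le2$ on $\spt\psi$ and, for $\rho\le\rho_0$ and small $\eps$,
\begin{equation}\label{E1}
|E_1|\le2\eta|\zeta|^{r-1}.
\end{equation}
In the situation of the last sentence of the lemma we proceed differently. We choose $\psi$ with support so close to $\cK$ that $z\neq z_*$, $\rho_0|\zeta|\le2$
and all $a^\rho$, $0\le\rho\le\rho_0$, are invertible on it. Then $R_1=\{a_h,\psi\}a_h^{-1}$ and $R_2=0$ are bounded in $C_c^\infty$ and give $E_1=0$.
The rest of the proof is the same in both cases.

With $\tn{V}=\eps^{r-1}\sum_{|\alpha|<r}\|\partial_h^\alpha V\|$, the stability estimate \eqref{stab} reads
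\begin{equation}\label{stab2}
\eps\gamma\tn{V}\le C_0\|PV\| .
\end{equation}
Let $q$ be bounded in $C_c^\infty$ and supported in $\spt\psi$, where $|[\zeta]_\rho|\ge|\zeta|/2$. We have the exact factorization
$\Op(q)=\Op(q\,|[\zeta]_\rho|^{1-r})\Op(|[\zeta]_\rho|^{r-1})$, and $\|\Op(|[\zeta]_\rho|^{r-1})V\|\le\tn{V}$.
Hence \eqref{L2bound} and $\|\partial_{h,l}w\|\le\|\partial_lw\|$ imply
\begin{equation}\label{opq}
\begin{split}
\|\Op(q)V\|&\le\big(2C_1\sup(|\zeta|^{1-r}|q|)+\cO(\eps^{1/2})\big)\tn{V},\\
\tn{\Op(q)V}&\le C\tn{V}.
\end{split}
\end{equation}

\emph{Step 2: the conjugated scheme is stable.}
Let $\widetilde P=e^{-\ell\Psi}Pe^{\ell\Psi}$, $P_0=P$ and $P_j=[P_{j-1},\Psi]$. For fixed $h$ all these operators are bounded on $L^2$, and Taylor's formula gives
\[
\Big\|\widetilde P-\sum_{j<J}\frac{\ell^j}{j!}P_j\Big\|\le\ell^Je^{2\ell\|\Psi\|}\|P_J\| .
\]
Since $\psi$ is scalar, \eqref{compose} shows that $P_j=\eps^j\Op(q_j)$ for $j\ge1$, up to an error of any prescribed order in $\eps$.
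Here $q_j$ is bounded in $C_c^\infty$ and supported in $\spt\psi$, and $q_1=-i\{a_h,\psi\}+\cO(\eps)$.
Because $e^{2\ell\|\Psi\|}\le\eps^{-CN}$, the Taylor remainder is $\cO(\eps^{r+1})$ for large $J$.

Put $Q_k=I-i\eps\ell\Op(R_k)$ for $k=1,2$. Expanding $Q_1PQ_2$ by \eqref{compose} and comparing, we obtain
\[
\widetilde P=Q_1PQ_2-i\eps\ell\Op(E_2)+\cO(\eps^{r+1}),
\]
where $E_2$ is supported in $\spt\psi$ and $E_2=E_1+\cO(\eps\ell)$ with all derivatives.
By \eqref{E1}, $|E_2|\le3\eta|\zeta|^{r-1}$ for small $\eps$. Using \eqref{opq} and $\eps^{r-1}\|V\|\le\tn{V}$, we get
\[
\|(\widetilde P-Q_1PQ_2)V\|\le8C_1\eta\,\eps\ell\,\tn{V}.
\]
For small $\eps$ we also have $\|Q_1^{-1}\|\le2$ and, by \eqref{opq}, $\tn{V}\le2\tn{Q_2V}$. So \eqref{stab2}, applied to $Q_2V$, gives
\[
\eps\gamma\tn{V}\le4C_0\|Q_1PQ_2V\|\le4C_0\|\widetilde PV\|+32C_0C_1\eta\,\eps\ell\,\tn{V}.
\]
By the choice of $\eta$, the last term equals $\frac12\eps\gamma\tn{V}$. Therefore
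\begin{equation}\label{stab3}
\eps^r\|V\|\le8C_0\|\widetilde PV\|\qquad\forall V\in L^2 .
\end{equation}

\emph{Step 3: decay near $z_*$.}
Let $w=L_h^{-1}g$, $G=e^{-\gamma t}g$ and $V=e^{-\ell\Psi}(e^{-\gamma t}w)$. Then $\widetilde PV=(-i\eps)^re^{-\ell\Psi}G$.
By Lemma \ref{lem:conc}(ii), applied with $e^{-\gamma t}$ times a fixed cutoff, $(I-\Psi)G=\cO(\eps^\infty)$. Consequently
\[
e^{-\ell\Psi}G-e^{-\ell}G=\int_0^\ell e^{-\theta\Psi}e^{\theta-\ell}(I-\Psi)G\,d\theta=\cO(\eps^\infty).
\]
From $\chi\psi=0$ we get $\chi\Psi=0$, and so $\chi V=\chi e^{-\gamma t}w$. Now \eqref{stab3} gives
\[
\|\chi w\|\le e^{\gamma T}\|V\|\le8C_0e^{2\gamma T-\ell}\|g\|+\cO(\eps^\infty)=8C_0\eps^{N/2}\|g\|+\cO(\eps^\infty).
\]
As $N$ is arbitrary, $\|\chi w\|=\cO(\eps^\infty)$. By Lemma \ref{lem:sobolev}, $\|\chi w\|_{H^{2d+2}}\le C\eps^{-C}$.
Interpolation gives $\|\chi w\|_{H^{d+1}}=\cO(\eps^\infty)$, and the Sobolev embedding finishes the proof.
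\end{proof}

\subsection{Error analysis for a general source}
We now sum over the frequency bands.
\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}. Let $f$ be a compactly supported distribution, and let $u\in H^{-s}_{\rm loc}$ and $U$ solve \eqref{model} and \eqref{scheme}.
The smoothing may be in space-time or, if $\xi\ne0$ on $\WF(f)$, in space only.
For every compact set $K\subset\R^{d+1}\setminus\Sigma$ there are $\sigma_0,h_0,C>0$ such that
\[
\max_{z\in K}|U(z)-u(z)|\le Ch^p
\]
whenever $h\le h_0$ and
\begin{equation}\label{param}
\sigma\ge\sigma_0,\qquad m\ge(p+r+s+d+1)\log(1/h),\qquad\sigma m\le h^{-1/(p+1)} .
\end{equation}
In particular, a width $W=\cO(\log(1/h))$ suffices. If $\WF(f)\cap\cC=\emptyset$, then $\sigma_0$ can be chosen independently of $K$.
\end{theorem}
\begin{proof}
By compactness it suffices to prove the estimate near a point $z_*\notin\Sigma$.

\emph{Step 1: truncation in time.} For $\tau>0$, let
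\[
\cK=\Gamma\cap\{t\le t_*+2\tau,\ 1/2\le|\zeta|\le2\}.
\]
This set is compact, and we claim that $z_*$ is shielded from it when $\tau$ is small. Consider a ray passing over $z_*$.
It cannot meet $\Gamma$ at a time $t\le t_*$, because $\Gamma\cap\cC$ is invariant under the forward flow.
For $t_*\le t\le t_*+2\tau$ it stays within a distance $C\tau$ of $z_*$, and hence outside the closed set $\Sigma$. This proves the claim.

Let $\widetilde u=\vartheta(t)u$, where $\vartheta$ is smooth, $\vartheta=1$ for $t\le t_*+\tau$ and $\vartheta=0$ for $t\ge t_*+2\tau$.
Then $\widetilde u\in H^{-s}$ has compact support, and $L\widetilde u=f$ for $t<t_*+\tau$.
Since $Wh\to0$, the causality in (A3) shows that $U=L_h^{-1}M_hS_hL\widetilde u$ on a fixed neighborhood of $z_*$ for small $h$.

Take a dyadic partition $1=\sum_{j\ge0}\varphi_j(\zeta)$ with $\varphi_j=\varphi(2^{-j}\cdot)$ for $j\ge1$ and $\spt\varphi\subset\{1/2\le|\zeta|\le2\}$.
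Let $\chi_1\in C_c^\infty$ equal one near $\spt\widetilde u$, and set
\[
u_j=\chi_1\varphi_j(-i\partial)\widetilde u,\qquad U_j=L_h^{-1}M_hS_hLu_j .
\]
Then $\widetilde u=\sum_ju_j$ and $\|u_j\|_{H^k}\le C2^{j(s+k)}$. By \eqref{WFu} and Lemma \ref{lem:conc}, the families $u_j$ and $Lu_j$ are concentrated on $\cK$, with $\eps=2^{-j}$.
Choose $T>|t_*|$ with $\spt\chi_1\subset\{|t|\le T-1\}$, and take $B$, $\cK'$ and $\rho_0$ from Lemma \ref{lem:prop}. We may shrink $B$ whenever necessary.

\emph{Step 2: the bands with $2^jh\le\rho_0$.} By Lemma \ref{lem:error},
\[
U_j-u_j=h^pL_h^{-1}g_j,\qquad g_j=\mathcal R_1Lu_j+\mathcal R_2u_j .
\]
By Lemma \ref{lem:conc}(ii) and (iii), for small $h$ the family $g_j$ is concentrated on $\cK'$ and supported in $|t|\le T$, uniformly in $h$, $m$ and $\sigma$.
Lemma \ref{lem:prop} gives
\begin{equation}\label{low}
\sum_{2^jh\le\rho_0}\sup_B|U_j-u_j|\le Ch^p\sum_{j\ge0}2^{-j}\le Ch^p .
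\end{equation}

\emph{Step 3: the bands with $2^jh>\rho_0$.}
There is $c_1>0$ with $|\zeta|_{\mathcal I}>c_1$ on $\cK$. For spatial smoothing this holds because $\xi\ne0$ both on $\WF(f)$ and on $\cC$.
Choose a smooth cutoff $0\le\beta(\zeta)\le1$, equal to one near $\cK$, with compact support in $|\zeta|_{\mathcal I}\ge c_1$.
Then $Lu_j=\Op(\beta)Lu_j+\cO(2^{-jp})$ in $H^{d+1}$. Put
\[
\sigma_0=\frac{2e}{c_1\rho_0},\qquad s'=r+s+d+1 .
\]
For $\sigma\ge\sigma_0$, the bound \eqref{mult} yields
\[
\|S_hLu_j\|_{H^{d+1}}\le Ce^{-m}\Big(\frac{\rho_0}{2^jh}\Big)^m2^{js'}+C2^{-jp}.
\]
Moreover, $\sup_B|u_j|\le C2^{-jp}$, since no point of $\cK$ lies over $z_*$.
For small $h$ we have $m\ge s'+1$. Hence Lemma \ref{lem:sobolev} and \eqref{param} imply
\begin{equation}\label{high}
\sum_{2^jh>\rho_0}\sup_B\big(|U_j|+|u_j|\big)\le Ce^{-m}h^{-s'}+Ch^p\le Ch^p .
\end{equation}
The same bounds show that $\sum_jS_hLu_j$ converges in $H^{d+1}$, so that $U-u=\sum_j(U_j-u_j)$ on $B$.
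Adding \eqref{low} and \eqref{high} proves the error estimate.

If $\WF(f)\cap\cC=\emptyset$, then $\cK$ is contained in the fixed compact set $\WF(f)\cap\{1/2\le|\zeta|\le2\}$, on which $a$ is invertible.
By the last part of Lemma \ref{lem:prop}, both $\rho_0$ and $c_1$ can be chosen independently of $z_*$, and so can $\sigma_0$.
\end{proof}

\begin{remark}
If $\sigma\to\infty$ and $m/\log(1/h)\to\infty$, however slowly, then one operator $S_h$ serves all $f$ and all $K$.
Initial value problems are included. For $r=1$ and compactly supported data $u_0$, take $f=\delta(t)u_0(x)$ and use space-time smoothing, so that the computation starts at $t=-\cO(Wh)$.
For $t>0$, the set $\Sigma$ then consists of the rays issuing from $\WF(u_0)$.
\end{remark}

\section{Convergence analysis: Moving point source}\label{Se:moving}
Let $f$ be given by \eqref{moving}. Let $\mathcal B_n$ be the centered B-spline of order $n$, that is, the $n$-fold convolution of the indicator function of $[-1/2,1/2]$.
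Spatial smoothing replaces $\delta$ in \eqref{moving} by the discrete delta function
\begin{equation}\label{deltah}
\delta_h(x)=(\sigma h)^{-d}\sum_{n=1}^{\kappa}(-1)^{n-1}\binom{\kappa}{n}\prod_{l=1}^d\mathcal B_{nm}\Big(\frac{x_l}{\sigma h}\Big),
\end{equation}
which is supported in $|x|_\infty\le Wh$. Let $\mathcal T=\bigcup_\beta\spt g_\beta$. We call the motion \emph{noncharacteristic} if
\begin{equation}\label{nonchar}
\det a\big(t,X(t),-X'(t)\cdot\xi,\xi\big)\ne0\qquad\forall t\in\mathcal T,\ \xi\ne0 .
\end{equation}
For the scalar and elastic wave equations in second-order form, this says that the source is slower than the slowest wave.
For advection in one dimension, it says that the source and the wave have different velocities.

\begin{theorem}\label{thm:moving}
Assume {\rm(A1)--(A3)}. Let $u\in H^{-s}_{\rm loc}$ solve \eqref{model} with the source \eqref{moving}, where $X$ is any smooth path.
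Let $m=\lceil(p+r+s+d+1)\log(1/h)\rceil$, and let $U$ solve
\[
L_hU=M_h\sum_{|\beta|\le k}g_\beta(t)\,(\partial_x^\beta\delta_h)(x-X(t)).
\]
For every compact set $K$ disjoint from $\Sigma$ and every sufficiently large fixed $\sigma$, we have $\max_K|U-u|=\cO(h^p)$.
If the motion is noncharacteristic, then $\Sigma\subset\{(t,X(t)):t\in\mathcal T\}$, and a single fixed $\sigma$ serves all such $K$.
\end{theorem}
\begin{proof}
In the coordinates $(t,x-X(t))$, the source is a sum of tensor products of smooth functions of $t$ with derivatives of $\delta$. Hence
\[
\WF(f)\subset\{t\in\mathcal T,\ x=X(t),\ \omega=-X'(t)\cdot\xi,\ \xi\ne0\},
\]
and Theorem \ref{thm:main} applies with spatial smoothing. Under \eqref{nonchar} this set does not meet $\cC$. Then $\Gamma=\WF(f)$, and the last assertion of Theorem \ref{thm:main} applies.
\end{proof}

For noncharacteristic motion the estimate thus holds everywhere once the source has been switched off.
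For supersonic motion, $\Sigma$ also contains the Mach cone. For first-order systems with a zero wave speed and $d\ge2$, it contains the trail left behind by the source.

\section{Optimality analysis: Logarithmic width}\label{Se:lower}
Let $d\ge2$ and $0<v<c<d^{-1/2}$, and let $g\in C_c^\infty(0,1)$ be real and not identically zero. Consider
\begin{equation}\label{wave}
\partial_t^2u-c^2\Delta u=g(t)\,\delta(x-vte_1)
\end{equation}
and, with $h=2/N$ and $(n,j)\in\Z\times\Z^d$, the leapfrog scheme
\begin{equation}\label{leapfrog}
U_j^{n+1}-2U_j^n+U_j^{n-1}-c^2\sum_{l=1}^d\big(U^n_{j+e_l}-2U^n_j+U^n_{j-e_l}\big)=h^2F_j^n,
\end{equation}
where $U^n=0$ for $n\le-N$. In these units $c$ is the Courant number, and $v$ is the number of cells that the source crosses per step.
The scheme satisfies (A2) and (A3) with $p=2$ and $M_h=I$, and the motion is noncharacteristic.
Written for the first differences of $U$, it is the staggered scheme of acoustics and, for $d=2$, Yee's scheme for transverse magnetic waves.

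A \emph{discrete source of width} $W\ge1$ is any real array $F$ such that
\begin{equation}\label{tube}
F_j^n=0\quad\mbox{unless}\quad|n|\le N\ \mbox{ and }\ |j-vne_1|_\infty\le W .
\end{equation}
Its entries may depend on $n$, $j$, $h$, $g$ and $v$ in any way. We impose only the following condition.
\begin{description}
\item[(B)] Either $v$ is rational, or $|F_j^n|\le h^{-\Lambda}$ for a fixed $\Lambda\geq 0$.
\end{description}

\subsection{Discrete solution representation for \eqref{leapfrog}}
For $\xi\in\T^d=(\R/2\pi\Z)^d$, define $\Omega(\xi)\in[0,\pi)$ by
\begin{equation}\label{dispersion}
\sin^2(\Omega/2)=c^2\sum_{l=1}^d\sin^2(\xi_l/2).
\end{equation}
Let $\widehat U^n(\xi)=h^d\sum_jU_j^ne^{-ij\cdot\xi}$ and $Z^n=h^{-1}(\widehat U^{n+1}-e^{i\Omega}\widehat U^n)$, and write $Z_U=Z^N$.
Then \eqref{leapfrog} becomes $Z^n=e^{-i\Omega}Z^{n-1}+h\widehat F^n$. Hence
\begin{equation}\label{ZU}
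|Z_U(\xi)|=\Big|h^{d+1}\sum_{n,j}F_j^ne^{i(n\Omega(\xi)-j\cdot\xi)}\Big| .
\end{equation}
We measure real grid functions at time $t=2$ by the energy that the homogeneous scheme conserves. With forward difference quotients $D_l$, it is
\begin{equation}\label{energy}
\begin{split}
\en{U}^2&=h^d\sum_j\Big[\Big(\frac{U_j^{N+1}-U_j^N}{h}\Big)^2+c^2\sum_{l=1}^dD_lU_j^{N+1}D_lU_j^N\Big]\\
&=(2\pi h)^{-d}\int_{\T^d}|Z_U|^2\,d\xi .
\end{split}
\end{equation}
The second equality follows from Parseval's identity and \eqref{dispersion}, because the remaining cross term is odd in $\xi$.

\subsection{Lower bound for the width}
For every interval $I\subset[-2\pi,2\pi]$ there is $C_I>0$ such that
\begin{equation}\label{remez}
\max_{|\theta|\le2\pi}|R(\theta)|\le e^{C_Ik}\|R\|_{L^2(I)}
\end{equation}
whenever $R$ is a polynomial of degree less than $k$, or a linear combination of $k$ exponentials $e^{i\lambda\theta}$ with real $\lambda$.
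This follows from the Remez inequality \cite[Section 5.1]{BE} and the Tur\'an--Nazarov inequality \cite{Nazarov}, respectively.
Each of them bounds the maximum by $(C/|I'|)^{k-1}\sup_{I'}|R|$ for any measurable set $I'\subset[-2\pi,2\pi]$.
We take for $I'$ the part of $I$ on which $|R|^2\le2\|R\|_{L^2(I)}^2/|I|$, whose measure is at least $|I|/2$.

\begin{lemma}\label{lem:remez}
Given $I$, $b\in\mathbb N$ and $\Lambda\ge0$, there is $c_*>0$ such that the following holds for small $h$ and $W\le c_*\log(1/h)$.
Let $Q$ be a finite linear combination of exponentials $e^{i\lambda\theta}$ with $\lambda\in[-2W,2W]$.
Suppose that all $\lambda$ lie in $b^{-1}\Z$, or that $\sup_\R|Q|\le h^{-\Lambda-1}$. Then
\[
\max_{|\theta|\le2\pi}|Q(\theta)|^2\le h^{-1/2}\big(\|Q\|_{L^2(I)}^2+h\big).
\]
\end{lemma}
\begin{proof}
In the first case, apply \eqref{remez} with $k\le4bW+1$.
In the second case, let $k=\lfloor\log(1/h)/(5C_I)\rfloor$, and let $R$ be the Taylor polynomial of $Q$ of degree $k-1$ at the origin.
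Bernstein's inequality gives $|Q^{(k)}|\le(2W)^kh^{-\Lambda-1}$. Hence, on $[-2\pi,2\pi]$,
\[
|Q-R|\le h^{-\Lambda-1}(4\pi eW/k)^k\le h
\]
if $c_*$ is small enough. Now \eqref{remez} gives $\max|Q|\le h^{-1/5}(\|Q\|_{L^2(I)}+4h)+h$, which implies the claim.
\end{proof}

The next lemma says that a narrow source cannot radiate long waves without radiating much more energy at the grid scale.

\begin{lemma}\label{lem:branches}
There is $c_*>0$, depending only on $d$, $c$, $v$ and $\Lambda$, with the following property.
Let $F$ be even in $j_2$ and satisfy \eqref{tube} and {\rm(B)} with $W\le c_*\log(1/h)$.
For $R>1$, let $G_R=\{k\in\R^d:|k|\le R,\ |k_2|\ge1/R\}$. Then, for $h$ small depending on $R$,
\[
\int_{G_R}|Z_U(hk)|^2\,dk\le C_Rh^{1/2}\big(\en{U}^2+1\big).
\]
\end{lemma}
\begin{proof}
Write $\xi=(\theta,\xi_2,\xi'')$ and $j=(j_1,j_2,j'')$, where $\xi''$ and $j''$ are absent if $d=2$. For real $\nu$, define
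\begin{align*}
y(\theta)&=c^{-2}\sin^2\frac{v\theta+\nu}{2}-\sin^2\frac\theta2-\sum_{l\ge3}\sin^2\frac{\xi_l}{2},\\
Q_{\nu,\xi''}(\theta)&=h^{d+1}\sum_{n,j}F_j^n\,e^{i(n\nu-j''\cdot\xi'')}\,e^{i(vn-j_1)\theta}\,T_{|j_2|}\big(1-2y(\theta)\big),
\end{align*}
where $T_k$ is the Chebyshev polynomial of degree $k$. If $\Omega(\xi)\equiv v\theta+\nu\pmod{2\pi}$, then $y(\theta)=\sin^2(\xi_2/2)$ by \eqref{dispersion},
and so $T_{|j_2|}(1-2y(\theta))=\cos(j_2\xi_2)$. Since $F$ is even in $j_2$, \eqref{ZU} shows that
\begin{equation}\label{onshell}
|Z_U(\xi)|=|Q_{\nu,\xi''}(\theta)|\qquad\mbox{whenever }\ \Omega(\xi)\equiv v\theta+\nu\pmod{2\pi}.
\end{equation}

The frequencies of $y$ are $0$, $\pm v$ and $\pm1$. By \eqref{tube}, those of $Q_{\nu,\xi''}$ therefore lie in $[-2W,2W]$.
If $v$ is rational with denominator $b$, they also lie in $b^{-1}\Z$.
If instead $|F_j^n|\le h^{-\Lambda}$, we use that $y$ is bounded on $\R$ and that the sum has at most $(2N+1)(2W+1)^d$ nonzero terms.
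This gives $\sup_\R|Q_{\nu,\xi''}|\le h^{-\Lambda}e^{CW}\le h^{-\Lambda-1}$ for small $h$ and $c_*$.
So Lemma \ref{lem:remez} applies to $Q_{\nu,\xi''}$ in both cases.
Let $D=\{(\nu,\xi''):|\nu|\le2Rh,\ |\xi''|\le Rh\}$. Its measure is at most $C_Rh^{d-1}$.

\emph{Long waves.} For $\xi\in hG_R$, put $\nu=\Omega(\xi)-v\theta$. For small $h$ we have $(\nu,\xi'')\in D$ and
$|\partial\nu/\partial\xi_2|=c^2|\sin\xi_2|/\sin\Omega\ge1/C_R$. For each sign of $\xi_2$ we change the variable $\xi_2$ to $\nu$. Since $|\theta|\le Rh$, \eqref{onshell} gives
\begin{equation}\label{near}
\int_{hG_R}|Z_U|^2\,d\xi\le C_Rh\int_D\max_{|\theta|\le2\pi}|Q_{\nu,\xi''}(\theta)|^2\,d\nu\,d\xi''.
\end{equation}

\emph{Grid-scale waves.} The even function $y_0(\theta)=c^{-2}\sin^2(v\theta/2)-\sin^2(\theta/2)$ satisfies $y_0(0)=0$ and $y_0(2\pi)>0$.
Hence there is a closed interval $I$, contained in $(0,2\pi)$ or in $(-2\pi,0)$, on which $0<y_0<1$ and $\sin(v\theta)>0$. It depends only on $c$ and $v$.
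For small $h$, $\theta\in I$ and $(\nu,\xi'')\in D$, we still have $0<y(\theta)<1$ and $\sin(v\theta+\nu)\ge1/C$.
Put $\xi_2=2\arcsin\sqrt{y(\theta)}$. By \eqref{dispersion}, the angles $\Omega(\xi)$ and $v\theta+\nu$ have the same cosine.
Both have nonnegative sines, so they agree modulo $2\pi$. Moreover,
\[
\frac{\partial\xi_2}{\partial\nu}=\frac{\sin(v\theta+\nu)}{c^2\sin\xi_2}\ge\frac1C .
\]
Changing the variable $\nu$ to $\xi_2$ and using \eqref{onshell} and \eqref{energy}, we get
\begin{equation}\label{far}
\int_D\|Q_{\nu,\xi''}\|_{L^2(I)}^2\,d\nu\,d\xi''\le C\int_{\T^d}|Z_U|^2\,d\xi\le Ch^d\en{U}^2 .
\end{equation}

By \eqref{near}, Lemma \ref{lem:remez} and \eqref{far}, $\int_{hG_R}|Z_U|^2\,d\xi\le C_Rh^{d+1/2}(\en{U}^2+1)$. The substitution $\xi=hk$ gives the assertion.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $u$ and $U$ solve \eqref{wave} and \eqref{leapfrog}, and let $c_*$ be as in Lemma {\rm\ref{lem:branches}}.
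Suppose that the discrete sources satisfy {\rm(B)} and have width $W\le c_*\log(1/h)$. Then
\[
\liminf_{h\to0}\frac{\en{U-u}}{\en{u}}\ge1 .
\]
In contrast, the discrete source of Theorem {\rm\ref{thm:moving}} satisfies {\rm(B)}, has width $\cO(\log(1/h))$, and gives $\en{U-u}\to0$.
\end{theorem}
\begin{proof}
The reflection $j_2\mapsto-j_2$ preserves $u$, the scheme and the energy. Replacing $F$ by its even part therefore does not increase the error, and we may assume that $F$ is even in $j_2$.

Near $t=2$, the function $u$ is smooth by \eqref{WFu} and has compact support in $x$. By the convergence of Riemann sums, $Z_u(hk)$ tends locally uniformly to
\[
Z(k)=\partial_t\widehat u(2,k)-ic|k|\widehat u(2,k)=e^{-2ic|k|}\int g(t)e^{i(c|k|-vk_1)t}\,dt ,
\]
where $\widehat u$ is the Fourier transform in $x$. For the same reason,
\[
\en{u}^2\to\int\big(|\partial_tu|^2+c^2|\nabla u|^2\big)(2,x)\,dx=(2\pi)^{-d}\int|Z|^2\,dk>0 .
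\]
It suffices to consider sequences $h\to0$ along which $\en{U-u}$, and hence $\en{U}$, is bounded.
Along such a sequence $Z_U(h\,\cdot)\to0$ in $L^2(G_R)$ by Lemma \ref{lem:branches}. Thus \eqref{energy} gives
\[
\liminf\en{U-u}^2\ge(2\pi)^{-d}\int_{G_R}|Z|^2\,dk .
\]
Letting $R\to\infty$ proves the first assertion.

For the source of Theorem \ref{thm:moving}, $|F_j^n|\le Ch^{-d}$ by \eqref{deltah}. At the levels $N$ and $N+1$, both $U$ and $u$ are supported in a fixed compact set.
On this set $|U-u|\le Ch^2$, and so $\en{U-u}\le Ch$.
\end{proof}

Below the logarithmic threshold, the computed field is thus asymptotically no closer to $u$ in energy than the zero function is.
By the last paragraph of the proof, a pointwise error bound $o(h)$ is then impossible as well.
This differs from the stationary sources of \cite{POSB}, for which a fixed number of grid points suffices.

\section{Conclusions}
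Singular sources can make a stable and consistent difference scheme inaccurate far from the singularities of the solution.
We have shown that smoothing the source over $\cO(\log(1/h))$ cells restores the full pointwise order outside the set $\Sigma$,
for arbitrary distributions and for hyperbolic systems of constant multiplicity with smooth coefficients.
We have also shown that this order of the width cannot be improved in general, even for a point source in uniform subsonic motion.
The lower bound is proved for the leapfrog scheme with $d\ge2$ and motion along a grid line, and we have not determined the best constant in front of the logarithm.
Boundaries, material interfaces and characteristics of variable multiplicity are not covered and remain to be studied.

\end{document}
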